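\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}

\title{Counting Congruence Subgroups: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Let $\Gamma$ be an $S$-arithmetic subgroup of a simple, simply connected
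group over a number field, and let $c_n(\Gamma)$ count its congruence
subgroups of index at most $n$. Goldfeld, Lubotzky, Nikolov and Pyber found
the limit of $\log c_n(\Gamma)\log\log n/(\log n)^2$, under the Generalized
Riemann Hypothesis in general and unconditionally in many cases. We give a
short proof of their theorem in its full generality. The original upper bound
rests on a type-by-type study of subgroups of finite groups of Lie type and on
a long extremal argument for abelian groups. We replace the first by one trace
computation in the root system, and the second by the divisor bound and the
completion of a square.

\section*{Statement of results: arithmetic groups}

Let $k$ be a number field and $S$ a finite set of its places, containing the
infinite ones. Fix a linear algebraic $k$-group $G$ which is connected, simply
connected and absolutely simple, and suppose that $\Gamma=G(\cO_S)$ is
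infinite. We write $c_n(\Gamma)$ for the number of subgroups of index at most
$n$ in $\Gamma$ that contain the kernel of reduction modulo some non-zero
ideal of $\cO_S$. Logarithms are natural, and throughout
\[ N=\log n. \]

Lubotzky \cite{Lu} showed that $\log c_n(\Gamma)$ has order of magnitude
$N^2/\log N$ (at first using GRH for the lower bound). The exact constant
depends only on the absolute root system $\Phi$ of $G$. Let $l$ be its rank and
$h=|\Phi|/l$ its Coxeter number, and put
\[ R=\frac h2,\qquad \sigma=\sqrt{R(R+1)}-R,\qquad
\gamma(G)=\frac{\sigma^2}{4R^2}=\frac{(\sqrt{h(h+2)}-h)^2}{4h^2}. \]
For $G=\SL_2$ this is $(3-2\sqrt2)/4$. Note that $R\ge1$ and
\begin{equation}\label{sigma}
\sigma^2=R(1-2\sigma),\qquad 0<\sigma<\tfrac12 .
\end{equation}

By GRH we mean the Riemann Hypothesis for Dedekind zeta functions, which is
part of the hypothesis assumed in \cite{GLNP}. The following is Theorem~1 of
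\cite{GLNP}, with the slightly wider unconditional range given in \cite{LN}.

\begin{theorem}\label{main}
Unconditionally, $\log c_n(\Gamma)\le(\gamma(G)+o(1))N^2/\log N$. Under GRH,
\[ \lim_{n\to\infty}\frac{\log c_n(\Gamma)}{(\log n)^2/\log\log n}=\gamma(G). \]
GRH is not needed if $G$ is of inner type over a Galois extension $K$ of $\Q$
containing $k$, where either $\mathrm{Gal}(K/\Q)$ has an abelian subgroup of
index at most $4$, or $[K:\Q]<42$. In particular it is not needed if $G$ is of
inner type and $k/\Q$ is abelian, or Galois of degree less than $42$.
\end{theorem}

The original proof occupies the two papers \cite{GLP} and \cite{LN}. Our lower
bound is the construction found there, and for the upper bound we keep their
plan of reducing to abelian groups. The simplification is in the two main
steps of that plan.

The first step bounds the index of a subgroup of a finite group of Lie type in
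terms of its abelian part. In \cite{LN} this is done by comparison with
parabolic subgroups. Classical and exceptional groups are treated separately,
the latter by means of \cite{LSS}, and the Larsen--Pink theorem \cite{LaP}
supplies the abelian part. Here we restrict scalars, so that only prime fields
occur, and record only the \emph{number of generators} of the abelian part.
What remains is Lemma~\ref{roots}, which has no cases. The second step is the
extremal problem for abelian groups, solved in \cite[\S\S6--7]{GLP}. Here it
is Theorem~\ref{ab}, whose proof takes a page.

No result of \cite{GLNP,GLP,LN} is assumed. Besides textbook material we use
strong approximation, Nori's general theorems on subgroups of $\GL_d(\F_p)$
(in place of \cite{LaP}), and the same prime number estimates as \cite{GLP}.
These are stated where they are needed.

\subsection*{Lattices}
The results of \cite{GLNP} on higher rank lattices and on covers of locally
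symmetric manifolds are derived in \cite{LN} from Theorem~\ref{main}, using
arithmeticity and the congruence subgroup property. We have nothing to add to
that derivation.

\section*{Proofs: the lower bound}

By strong approximation \cite[Theorem 7.12]{PR}, $\Gamma$ is dense in
$\prod_{v\notin S}G(\cO_v)$. Hence $c_n(\Gamma)$ is the number of open
subgroups of index at most $n$ in this product. We use this for both bounds.

The argument of this section follows \cite[\S\S2--4]{GLP}. Let $K\supseteq k$
be a finite Galois extension of $\Q$ over which $G$ is of inner type. Let
$\pi_K(x,q)$ count the primes $p\le x$ with $p\equiv1\pmod q$ that split
completely in $K$. We need, for each fixed $\theta<\frac12$, the estimate
\begin{equation}\label{BV}
\sum_{q\le x^\theta}\left|\pi_K(x,q)-\frac{\mathrm{li}(x)}{[K:\Q](q-1)}\right|
\ll\frac{x}{(\log x)^3},
\end{equation}
where $q$ runs over the primes unramified in $K$. Under GRH each term is
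$O(x^{1/2}\log x)$, by the effective Chebotarev theorem for $K(\zeta_q)$
(\cite{LO}, \cite[Th\'eor\`eme 4]{Se}), and \eqref{BV} follows.

Without GRH, the Bombieri--Vinogradov theorem of Murty and Murty \cite{MM}
gives \eqref{BV} whenever $\mathfrak g=\mathrm{Gal}(K/\Q)$ has a subgroup
$\mathfrak h$ with the following property: every irreducible character $\omega$
of $\mathfrak h$ has $[\mathfrak g:\mathfrak h]\,\omega(1)\le4$, and its twists
by Dirichlet characters satisfy Artin's holomorphy conjecture. An abelian
subgroup of index at most $4$ has this property. So does
$\mathfrak h=\mathfrak g$ when $\mathfrak g\cong S_4$, whose irreducible
characters are monomial of degree at most $3$.

These two cases cover all groups of order less than $42$. If the order is $cp$
or $cp^2$ with $c\le4$ and $p$ prime, take a subgroup of order $p$ or $p^2$.
Groups of order $30,32,35,40$ have abelian subgroups of order $15,8,35,10$
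respectively. The only non-trivial order left is $24$, and a group of order
$24$ with no element of order $6$ is $S_4$. Thus \eqref{BV} holds under each
hypothesis of Theorem~\ref{main}.

Given a large $n$, define $x$ by $x^{1-\sigma}=N\log N$. There are
$\gg x^\sigma/\log x$ primes $q$ in $[x^\sigma,2x^\sigma]$. Since
$\sigma<\frac12$, by \eqref{BV} one of them satisfies
$\pi_K(x,q)\gg x^{1-\sigma}/\log x\gg N$. For each prime $p$ counted by
$\pi_K(x,q)$ choose a place $v\mid p$ of $k$. As $p>q$ is large, $v\notin S$
and $G$ has good reduction at $v$. The reduction is a group over $\F_p$ which
is quasi-split by Lang's theorem and of inner type, hence split. Its Borel
subgroup has index at most $C_0p^{Rl}$, where $C_0$ is the order of the Weyl
group. It maps onto $(\F_p^*)^l$, and so onto $\F_q^{\,l}$.

Use $L$ of these primes, where
\[ L=\left\lfloor\frac{N}{l(R+\sigma^2)\log x+\log(2^lC_0)}\right\rfloor
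=O(N/\log N), \]
and put $w=lL$ and $b=\lfloor\sigma w\rfloor$. The product of the $L$ Borel
subgroups maps onto $\F_q^{\,w}$. This space has at least $q^{b(w-b)}$
subspaces of codimension $b$, namely the graphs of linear maps. They pull back
to distinct congruence subgroups of index at most
$(C_0x^{Rl})^L(2x^\sigma)^b\le n$. Since $\log N\sim(1-\sigma)\log x$,
\[ \log c_n(\Gamma)\ge(1-o(1))\,\sigma^2(1-\sigma)w^2\log x
=(1-o(1))\,\frac{\sigma^2(1-\sigma)^2}{(R+\sigma^2)^2}\cdot\frac{N^2}{\log N}. \]
By \eqref{sigma}, $R+\sigma^2=2R(1-\sigma)$, so the constant is $\gamma(G)$.
\qed

\section*{The upper bound}

As in \cite{GLP,LN} there are two parts. Part I passes from congruence
subgroups to subgroups of an abelian group, and Part II counts the latter.

Let $\bG=\mathrm{Res}_{k/\Q}G$, embedded in some $\SL_d$ by means of an
integral basis of $k$. Put
\[ \Gamma_p=\bG(\Z_p)=\prod_{v\mid p}G(\cO_v),\qquad \cG=\prod_p\Gamma_p . \]
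Let $\Gamma_p(j)$ and $\cG(m)$ be the kernels of reduction modulo $p^j$ and
modulo $m$, and let $G_p=\Gamma_p/\Gamma_p(1)\le\SL_d(\F_p)$. Since
$\prod_{v\notin S}G(\cO_v)$ is a quotient of $\cG$, it suffices to bound the
number of open subgroups of index at most $n$ in $\cG$.

In Part I, ``bounded'' and $O(\cdot)$ refer to bounds depending only on
$\bG\subset\SL_d$. Fix a large constant $p_0>2\,d!+1$. For $p>p_0$ the
reduction of $\bG$ modulo $p$, still written $\bG$, is semisimple and simply
connected. Its simple factors over $\overline\F_p$ have root system $\Phi$, and
$G_p=\bG(\F_p)$.

For a subgroup $X\le\GL_d(\F_p)$ with $p>d$, let $X^+$ be the subgroup
generated by the elements of order $p$. It is normal, of index prime to $p$.
We say that a group \emph{involves} $\PSL_2(p)$ if some subgroup of it maps
onto $\PSL_2(p)$. Recall \cite{St} that if $\bL$ is semisimple over $\F_p$ and
$p\ge5$, then $\bL(\F_p)^+$ is a central product of quasisimple groups of Lie
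type in characteristic $p$, and equals $\bL(\F_p)$ if $\bL$ is simply
connected. Looking at rank one subgroups, we see that
\begin{equation}\label{involve}
\text{every non-trivial quotient of $\bL(\F_p)^+$ involves $\PSL_2(p)$.}
\end{equation}

\subsection*{Part I: reduction to abelian groups}

The constant $R$ enters through the following lemma, in which the ground field
is $\overline\F_p$ and $p>p_0$.

\begin{lemma}\label{roots}
If a closed connected subgroup $\bY$ of $\bG$ maps onto a torus of dimension
$s$, then $\dim\bG-\dim\bY\ge Rs$.
\end{lemma}

\begin{proof}
Let $\bS$ be a maximal torus of the radical $\Rad\bY$. As $\bY/\Rad\bY$ is
semisimple, $\bS$ maps onto the given torus, so $\dim\bS\ge s$. Choose a Borel
subgroup $\bB\supseteq\Rad\bY$ of $\bG$ and a maximal torus $\bT$ with
$\bS\subseteq\bT\subseteq\bB$. Since $\bS$ acts trivially on $\bY/\Rad\bY$,
\[ \Lie\bY\subseteq\Lie\bB+(\Lie\bG)^{\bS}. \]
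The codimension of the right side in $\Lie\bG$ is the number of positive roots
that are non-trivial on $\bS$.

To estimate this number, give $X_*(\bT)\otimes\mathbb R$ an inner product
invariant under the Weyl group, and identify it with its dual. Let $\pi_\alpha$
be the orthogonal projection onto the line of a root $\alpha$, and $\pi$ the
one onto $X_*(\bS)\otimes\mathbb R$. The self-adjoint operator
$\sum_{\alpha>0}\pi_\alpha$ commutes with the Weyl group, so it is a scalar on
the span of each irreducible component of the root system. Taking traces, the
scalar is $|\Phi|/2l=R$. (This identity is classical; see
\cite[Ch.~V, \S6.2]{Bou}.) Therefore
\[ R\dim\bS=\sum_{\alpha>0}\mathrm{tr}(\pi\pi_\alpha). \]
Each term is at most $1$, and vanishes if $\alpha$ is trivial on $\bS$.
\end{proof}

We transfer this to finite groups by the following results of Nori
\cite[Theorems B and C, 3.5, 3.6]{No}. Let $p$ be large in terms of $d$ and
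let $X\le\GL_d(\F_p)$. Let $\bE$ be the connected algebraic $\F_p$-group
generated by the one-parameter groups $z\mapsto\exp(z\log u)$, for $u\in X$ of
order $p$. Then, with bounds depending only on $d$:
\begin{itemize}
\item[(N1)] $X^+=\bE(\F_p)^+$, and this group has bounded index in $\bE(\F_p)$;
\item[(N2)] $X$ has an abelian subgroup $Z$ of order prime to $p$ such that
$[X:ZX^+]$ is bounded;
\item[(N3)] a connected linear algebraic group of dimension $r$ over $\F_p$
has between $(p-1)^r$ and $(p+1)^r$ rational points.
\end{itemize}
The device of enlarging $\bE$ by a torus, used in the next proof, goes back to
Serre \cite{Se2}.

\begin{theorem}\label{local}
There is a constant $C$ such that, for every prime $p$, the group $G_p$ has at
most $p^C$ subgroups, and to each subgroup $X$ one can attach normal subgroups
$U\le E\le Y$ of $X$ and an integer $0\le s\le d$ with these properties:
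\begin{itemize}
\item[(a)] $U$ is a $p$-group, every non-trivial quotient of $E/U$ involves
$\PSL_2(p)$, and $E=1$ if $p\le p_0$;
\item[(b)] $[X:Y]\le C$, and $Y/E$ is abelian, is generated by $s$ elements
and has exponent dividing $p^{d!}-1$;
\item[(c)] $[G_p:X]\ge p^{Rs}/C$.
\end{itemize}
\end{theorem}

\begin{proof}
For $p\le p_0$ take $U=E=Y=1$ and $s=0$. Let $p>p_0$, let $\bE$ and $Z$ be as
above, and put $E=X^+$. An equation of $\bG$, evaluated at $\exp(z\log u)$, is
a polynomial in $z$ of bounded degree which vanishes on $\F_p$. So it vanishes
identically, and $\bE\subseteq\bG$. Clearly $X$ normalizes $\bE$.

Let $U$ be the group of $\F_p$-points of the unipotent radical of $\bE$. As
$\bE$ is generated by unipotent subgroups, its quotient $\bL$ by that radical
is semisimple. By (N1) and Lang's theorem $E/U\cong\bL(\F_p)^+$, so (a) follows
from \eqref{involve}.

Let $\bD$ be the group of those $g\in\bG$ which normalize $\bE$ and lie in the
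$\overline\F_p$-linear span of the matrices in $Z$. It is diagonalizable, is
defined over $\F_p$ and contains $Z$. We claim that it has boundedly many
components. The group $\bE$ is a product of at most $2d^2$ of its generating
one-parameter groups \cite[Proposition 2.2 and its proof]{Bo}. It is thus the
image of a polynomial map of bounded degree in boundedly many variables, and
so is the zero set of polynomials $f$ of bounded degree (see \cite{He}). Now
$\bD$ is cut out by the equations of $\bG$, by linear equations, and by the
equations $f(gyg^{-1})=0$ for $y\in\bE$. All have bounded degree in $g$,
because $\det g=1$. B\'ezout's inequality proves the claim.

Let $\bT=\bD^\circ$, a torus, and put $\bY=\bT\bE$. Then $\bY/\bE$ is a torus;
let $s\le d$ be its dimension. By (N2) and the claim, the subgroup
$Y_0=(Z\cap\bT)E$ of $\bY(\F_p)$ has bounded index in $X$. Hence (N3) gives
$[G_p:X]\gg p^{\dim\bG-\dim\bY}$, and (c) follows from Lemma~\ref{roots}.

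By (N1), the abelian group $Y_0/E$ maps to the torus $\bY/\bE$ with kernel of
bounded order. Its image, like every finite subgroup of this torus, is
generated by $s$ elements. Lifting these, we get an $s$-generator abelian
subgroup of bounded index in $X/E$. Let $Y/E$ be its normal core. As $X/E$ has
order prime to $p$, each of its elements comes from a semisimple element of
$\GL_d(\F_p)$, whose order divides $p^{d!}-1$. This proves (b).

Finally, at most $2d^2$ elements of $X$ determine $\bE$, and hence $E$. By
(b), boundedly many more determine $X$. So $G_p$ has $p^{O(1)}$ subgroups.
\end{proof}

For an open subgroup $H$ of $\cG$, let $X_p$ be its image in $G_p$, and let
$U_p,E_p,Y_p,s_p$ be attached to $X_p$ by Theorem~\ref{local}. Let
$D_p\lhd X_p$ be the image of $H\cap\Gamma_p$. Part (ii) below is a weak form
of the ``level versus index'' lemma of \cite{Lu}.

\begin{lemma}\label{level}
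Let $H$ be an open subgroup of index $j$ in $\cG$. Then
\begin{itemize}
\item[(i)] $E_p\le D_pU_p$ for every $p$;
\item[(ii)] $H\supseteq\cG(m)$ for some $m=O(j^5)$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that for $p>p_0$ the group $X_p/D_p$ does not involve
$\PSL_2(p)$. This group is a continuous quotient of the projection of $H$ to
$\prod_{\ell\ne p}\Gamma_\ell$, and each $\Gamma_\ell(1)$ is a pro-$\ell$
group. So if it involved the simple group $\PSL_2(p)$, some subgroup
$J\le\GL_d(\F_\ell)$ with $\ell\ne p$ would map onto $\PSL_2(p)$. Since $p>d$,
a Sylow $p$-subgroup $P$ of $J$ is diagonalizable over $\overline\F_\ell$. Its
normalizer $N_J(P)$ permutes its weights, and so induces at most $d!$
automorphisms of $P$. But by the Frattini argument $N_J(P)$ maps onto the
normalizer of a Sylow $p$-subgroup of $\PSL_2(p)$, which induces
$(p-1)/2>d!$ automorphisms. This is a contradiction.

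It follows from Theorem~\ref{local}(a) that $E_p$ has trivial image in
$X_p/D_pU_p$, which is (i). It also follows, by \eqref{involve}, that
$D_p=G_p$ whenever $p>p_0$ and $X_p=G_p$.

For (ii), let $p$ be any prime and let $p^e$ divide $j$ exactly. As
$\Gamma_p(1)$ is a normal pro-$p$ subgroup of $\cG$, the index of
$H\cap\Gamma_p(1)$ in it divides $p^e$. So $H$ contains the $p^e$-th power of
every element of $\Gamma_p(1)$. Each $g\in\Gamma_p(e+2)$ is such a power,
namely that of $\exp(p^{-e}\log g)\in\Gamma_p(2)$. Thus
$H\supseteq\Gamma_p(e+2)$, and $H\supseteq\Gamma_p(1)$ if $e=0$.

Let $\cP$ consist of the primes $p$ such that $p\le p_0$, or $p\mid j$, or
$X_p\ne G_p$. For $p\notin\cP$ we have $D_p=G_p$ and $H\supseteq\Gamma_p(1)$,
so $H\supseteq\Gamma_p$. Therefore $H\supseteq\cG(m)$ with
$m=j\prod_{p\in\cP}p^2$. For $p>p_0$ the group $G_p$ is generated by elements
of order $p$, so its proper subgroups have index at least $p$. Since
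$\prod_p[G_p:X_p]\le j$, we get $\prod_{p\in\cP}p=O(j^2)$.
\end{proof}

One counting lemma, of the kind found in \cite[\S1.3]{LS}, controls all the
remaining losses.

\begin{lemma}\label{supp}
Let $W$ be an abelian normal subgroup of a finite group $F$, generated by $r$
elements. At most $|W|\,[F:W]^r$ subgroups $H\le F$ have prescribed $HW$ and
$H\cap W$. At most $|F|^{r+1}$ have prescribed $HW$.
\end{lemma}

\begin{proof}
Put $Q=HW/W$ and $W'=W/(H\cap W)$. The subgroups in the first statement
correspond to the complements of $W'$ in $HW/(H\cap W)$. Their number is
$|Z^1(Q,W')|\le|W|\,|H^1(Q,W')|$. So it suffices to show that
$|H^1(Q,W')|\le|Q|^r$ for every finite $Q$-module $W'$ with $r$ generators as a
group. Restriction to Sylow subgroups reduces this to $\ell$-groups $Q$, and
the inflation--restriction sequence reduces it further to $|Q|=\ell$. Then
$H^1(Q,W')$ is a section of $W'$ killed by $\ell$, so its order is at most
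$\ell^r$. The second statement follows, as $W$ has at most $|W|^r$ subgroups.
\end{proof}

We can now count the open subgroups $H$ of index at most $n$ in $\cG$. The
order of the steps is essentially that of \cite[\S2]{LN}; see also
\cite[\S5]{GLP} and \cite{LiP}.

\medskip\noindent\emph{The level and the projections.}
Choose $m=O(n^5)$ as in Lemma~\ref{level}, and choose the $X_p$ for $p\mid m$.
By Theorem~\ref{local} there are $e^{O(N)}$ choices in all. From now on
products are over the primes $p\mid m$, whose number is $t=O(N/\log N)$. We
regard $H$ as a subgroup of the preimage $F$ of $\prod X_p$ in $\cG/\cG(m)$.
Note that $|F|\le m^{d^2}=e^{O(N)}$.

\medskip\noindent\emph{The $p$-groups.}
Let $V=\prod V_p\lhd F$ be the preimage of $\prod U_p$. Filter $V_p$ first by
the preimages of the derived series of $U_p$, and then by the images of
$\Gamma_p(1),\Gamma_p(2),\Gamma_p(4),\Gamma_p(8),\dots$. This series has length
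$O(\log N)$. Its factors are abelian $p$-groups with at most $d^2$ generators,
because $|U_p|\le p^{d^2}$ and $\Gamma_p(i)/\Gamma_p(2i)$ embeds in the
additive group $M_d(\Z/p^i)$. Multiplying over the distinct primes $p$, we get
a series in $V$ of normal subgroups of $F$, again of length $O(\log N)$ and
with abelian $d^2$-generator factors. Apply Lemma~\ref{supp} to each factor in
turn. It shows that $HV$ determines $H$ up to
$|F|^{O(\log N)}=e^{O(N\log N)}$ possibilities.

\medskip\noindent\emph{The semisimple parts.}
By Lemma~\ref{level}(i), $HV/V$ contains $\prod E_p/U_p$. So $HV$ is
determined by its image $\bar H$ in $\bar F=\prod X_p/E_p$.

\medskip\noindent\emph{The bounded quotients.}
Put $A=\prod Y_p/E_p$ and $B=\bar H\cap A$. The abelian normal subgroup $A$ of
$\bar F$ has at most $dt$ generators and index at most $C^t$. Thus $\bar F/A$
has $e^{O(t^2)}$ subgroups, and by Lemma~\ref{supp} the group $B$ determines
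$\bar H$ up to $e^{O(N+t^2)}$ possibilities.

\medskip
All these losses together are $e^{o(N^2/\log N)}$. Moreover
$[\bar F:\bar H]\prod[G_p:X_p]\le n$, so Theorem~\ref{local}(c) gives
\[ [A:B]\prod p^{Rs_p}\le C^tn=n^{1+o(1)}. \]
The upper bound in Theorem~\ref{main} therefore follows from Theorem~\ref{ab}
below, applied with $M=d!$ and with $C^tn$ in place of $n$.

\subsection*{Part II: the extremal problem}

The next result takes the place of \cite[Theorem 5]{GLP}. As there, one starts
from Birkhoff's count of subgroups \cite{Bi}, and weighs the common divisors of
the cyclic factors against the fact that the primes are distinct. We claim no
priority for separating frequent prime powers from rare ones. The point is
that, after this separation, inequality \eqref{square} and the inequality of
the means carry out the whole optimization.

\begin{theorem}\label{ab}
Fix $R\ge1$ and a positive integer $M$, and let $\sigma=\sqrt{R(R+1)}-R$. Let
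$A=\prod_pA_p$ be a product over finitely many distinct primes $p$, where $A_p$
is an abelian group generated by $s_p\le M$ elements, of exponent dividing
$p^M-1$. Then the number of subgroups $B\le A$ with
\begin{equation}\label{budget}
\log[A:B]+R\sum_ps_p\log p\le N
\end{equation}
is at most $\exp\big((\sigma^2/4R^2+o(1))N^2/\log N\big)$ as $N\to\infty$,
uniformly in $A$.
\end{theorem}

\begin{proof}
Write $A$ additively and put $w=\sum s_p$. We may assume that some $B$
satisfies \eqref{budget}, so that $\log|A|\le MN$. For a prime power
$u=\ell^j>1$ put $\Lambda(u)=\log\ell$ and
\[ \lambda_u=\dim_{\F_\ell}\ell^{j-1}A/\ell^jA,\qquad
\mu_u=\dim_{\F_\ell}\ell^{j-1}B/\ell^jB,\qquad \nu_u=\lambda_u-\mu_u . \]
Thus $\lambda_u$ is the number of invariant factors of $A$ divisible by $u$.
We have $0\le\mu_u\le\lambda_u\le w$ and
\[ \log|A|=\sum_u\Lambda(u)\lambda_u,\qquad
\log[A:B]=\sum_u\Lambda(u)\nu_u . \]

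\emph{Counting subgroups of a given type.} Fix the numbers $\mu_u$. Let $A'$
and $B'$ be the Sylow $\ell$-subgroups of $A$ and $B$, and choose the groups
$\ell^jB'$ for decreasing $j$. Once $\ell^jB'$ is known,
$\ell^{j-1}B'/\ell^jB'$ is a subspace of dimension $\mu_u$ in
\[ \{y\in\ell^{j-1}A':\ \ell y\in\ell^jB'\}/\ell^jB', \]
which is an $\F_\ell$-space of dimension $\lambda_u$. There are at most
$4\ell^{\mu_u\nu_u}$ such subspaces, and only one if $\lambda_u=0$. Each
$\mu_u$ has $\lambda_u+1$ possible values, and
$\prod_{\lambda_u\ge1}4(\lambda_u+1)\le\prod_u8^{\lambda_u}\le|A|^3=e^{O(N)}$.
So it is enough to prove, for every $B$ satisfying \eqref{budget}, that
\begin{equation}\label{goal}
\sum_u\Lambda(u)\mu_u\nu_u\le
\Big(\frac{\sigma^2}{4R^2}+o(1)\Big)\frac{N^2}{\log N}.
\end{equation}

\emph{Rare prime powers.} Fix $0<\varepsilon<1$. Call $u$ \emph{frequent} if
$\lambda_u\ge\varepsilon N/\log N$, and \emph{rare} otherwise. Since
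$\sum\Lambda(u)\nu_u\le N$, the rare $u$ contribute at most
$\varepsilon N^2/\log N$ to \eqref{goal}. As $\lambda_{\ell^j}$ is
non-increasing in $j$, the frequent $u$ are exactly the prime powers dividing a
certain integer $Q$. This integer is small:
\[ \log Q=\sum_{u\mid Q}\Lambda(u)\le\frac{\log|A|}{\varepsilon N/\log N}
\le\frac M\varepsilon\log N . \]
By the divisor bound, $Q$ has $\tau(Q)=N^{o(1)}$ divisors. Put
\[ a=\sum_{u\mid Q}\Lambda(u)\lambda_u,\qquad
b=\sum_{u\mid Q}\Lambda(u)\nu_u,\qquad g_p=\gcd(Q,p^M-1). \]
The subgroup of $A$ killed by $Q$ has order $e^a$. Its factor in $A_p$ has
$s_p$ generators and is killed by $g_p$. Hence $a\le\sum s_p\log g_p$.

\emph{The primes are distinct.} Let $g\mid Q$. The congruence
$y^M\equiv1\pmod g$ has at most $2M^{\omega(g)}\le2\tau(Q)^{\log_2M}=N^{o(1)}$
solutions modulo $g$, where $\omega(g)$ is the number of prime factors of $g$.
So at most $N^{1-\varepsilon+o(1)}$ primes $p<gN^{1-\varepsilon}$ have $g_p=g$.
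Summing over $g$, we find that
\[ \log p\ge\log g_p+(1-\varepsilon)\log N \]
for all but $N^{1-\varepsilon+o(1)}$ of the primes $p$. For the exceptions the
right side is $O(\log N)$. Therefore
$\sum s_p\log p\ge a+(1-\varepsilon)w\log N-o(N)$, and \eqref{budget} gives
\[ (Ra+b)+R(1-\varepsilon)w\log N\le(1+o(1))N . \]
By the inequality of the arithmetic and geometric means,
\begin{equation}\label{amgm}
w(Ra+b)\le\frac{1+o(1)}{4R(1-\varepsilon)}\cdot\frac{N^2}{\log N}.
\end{equation}

\emph{Frequent prime powers.} By \eqref{sigma}, for all real $\lambda$ and
$\nu$,
\begin{equation}\label{square}
\frac{\sigma^2}{R}\,\lambda(R\lambda+\nu)-(\lambda-\nu)\nu
=(\nu-\sigma\lambda)^2\ge0 .
\end{equation}
Using this, then $\lambda_u\le w$, and then \eqref{amgm}, we obtain
\[ \sum_{u\mid Q}\Lambda(u)\mu_u\nu_u\le\frac{\sigma^2}{R}\,w(Ra+b)
\le\frac{\sigma^2+o(1)}{4R^2(1-\varepsilon)}\cdot\frac{N^2}{\log N}. \]
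Adding the contribution of the rare $u$ and letting $\varepsilon\to0$ proves
\eqref{goal}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
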